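\documentclass[a4paper,11pt]{article}

\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OR}{\textsc{Or}}
\newcommand{\Star}{\textsc{Star}}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\fbs}{fbs}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\MM}{CMM}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\E}{\mathbb E}

\title{The Largest Gap between the Classical Adversary Methods \\ and Block Sensitivity for Total Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On total functions, the classical adversary lower bounds agree up to constant factors with the fractional block sensitivity $\fbs(f)$.
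We determine how far they can exceed the block sensitivity $\bs(f)$.
The largest ratio $\fbs(f)/\bs(f)$ for a total function of $n$ variables is $\Theta(n^{1/4})$.
For functions with a DNF or CNF of width $w$, it is $\Theta(\min\{n^{1/4},\sqrt w\})$.
Earlier results gave the upper bounds $O(n^{1/3})$ and $O(w)$.
Our bounds show that the example of Gilmer, Saks and Srinivasan is extremal.
In particular, its power $3/2$ separation cannot be improved by functions with $O(\bs(f)^2)$ variables or with width $O(\bs(f))$.
We do not settle the optimal exponent without these restrictions.

We also show that the classical adversary bound for finding a falsified clause of an unsatisfiable CNF of constant width is always $O(n/\log n)$, which is again tight.
\end{abstract}

\section{Introduction}

A query algorithm learns its input one position at a time, and is charged for the positions it reads.
Many lower bounds in this model start from an input $x$ and a collection of ways to change the value of the function at $x$.
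When these changes touch disjoint sets of positions, the algorithm has to test for most of them separately.
This is Nisan's block sensitivity bound \cite{Nis91}.

Adversary methods allow the changes to overlap, and use weights to control how much a single query reveals.
This makes them more flexible, and for partial functions they can be far stronger than block sensitivity.
This paper asks how much the flexibility is worth when the function is total.

\subsection{Known Relations}

The main classical adversary bounds are the relational bound of Aaronson \cite{Aar06} and the weighted, Kolmogorov complexity and minimax bounds of Laplante and Magniez \cite{LM04}.
Ambainis, Kokainis, Pr\={u}sis, Vihrovs and Zajakins \cite{AKP17} proved that on total functions each of them is $\Theta(\fbs(f))$.
Fractional block sensitivity was introduced by Tal \cite{Tal13} and by Gilmer, Saks and Srinivasan \cite{GSS16} as the linear programming relaxation of $\bs(f)$.
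It is also equivalent to the randomized certificate complexity $\RC(f)$ of \cite{Aar08}.
Our question therefore concerns the integrality gap $\fbs(f)/\bs(f)$.

For partial functions the answer is known.
The authors of \cite{AKP17} showed that
\begin{equation}\label{eq:partial}
\fbs(f)\le\sqrt{n\cdot\bs(f)},
\end{equation}
and that partial functions built from projective planes attain this bound.
The gap can thus be $\Theta(\sqrt n)$.
They asked whether these results can be extended to total functions.

For total functions, Nisan's bound on certificate complexity \cite{Nis91} gives $\fbs(f)\le\bs(f)^2$.
Together with \eqref{eq:partial}, this bounds the gap by $n^{1/3}$.
The same argument of Nisan bounds the gap by $w$ for a DNF or CNF of width $w$.
In the other direction, \cite{GSS16} give a function with $\bs(f)=O(\sqrt n)$ and $\fbs(f)=\Omega(n^{3/4})$, using a gadget that they credit to Tal.
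Ambainis, Pr\={u}sis and Vihrovs \cite{APV18} improved the constant factor in this separation.
Neighbouring questions have been answered recently, among them the largest gap between certificate complexity and randomized query complexity \cite{AIK26,BDK26}.
We know of no published improvement to the upper bounds above.

\subsection{Our Results}

Our main result determines the gap up to a constant factor.
Below, $\C^0(f)$ and $\C^1(f)$ are the one-sided certificate complexities.
For Boolean inputs they are the least widths of a CNF and of a DNF for $f$.

\begin{theorem}\label{thm:main}
Let $f:G^n\to H$ be a total function, where $G$ and $H$ are finite alphabets.
\begin{enumerate}
\item We have $\fbs(f)\le 5\,n^{1/4}\bs(f)$.
\item If $H=\{0,1\}$, then $\fbs(f)\le 68\sqrt{\min\{\C^0(f),\C^1(f)\}}\cdot\bs(f)$.
\end{enumerate}
Conversely, for all $n,w\ge1$ there is a non-constant $f:\{0,1\}^n\to\{0,1\}$ with $\C^1(f)\le w$ and
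\[
\fbs(f)=\Omega\big(\min\{n^{1/4},\sqrt w\}\cdot\bs(f)\big).
\]
\end{theorem}

The two upper bounds are our contribution, and the matching function is that of \cite{GSS16}.
By \cite{AKP17}, the upper bounds hold up to constant factors for every classical adversary method, and they also hold for $\RC(f)$.

The theorem has three consequences.
\begin{itemize}
\item The exponent $3/2$ is optimal among functions with $n=O(\bs(f)^2)$, and among functions with $\min\{\C^0(f),\C^1(f)\}=O(\bs(f))$.
The example of \cite{GSS16} belongs to both classes.
\item Total functions can attain \eqref{eq:partial} up to a constant factor exactly when $\bs(f)=\Omega(\sqrt n)$.
\item Under composition with an outer function of $n$ variables, block sensitivity is submultiplicative up to a factor of $\Theta(n^{1/4})$.
\end{itemize}

The theorem falls short of a complete answer to the question in \cite{AKP17}.
We do not prove that $\fbs(f)=O(\bs(f)^{3/2})$ for every total function, and we have no counterexample.

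The authors of \cite{AKP17} also asked for general limitations on the adversary methods beyond total functions.
Section~\ref{sec:search} gives a tight one for total search problems.

Both upper bounds start by sampling blocks from an optimal fractional solution.
We then move the base input along the positions where the blocks overlap, which makes the rest of the blocks disjoint.
This step comes from Knop, Lovett, McGuire and Yuan \cite{KLMY21}, who used it to prove a quadratic relation between the monotone versions of $\fbs$ and $\bs$.
The difficulty is that the move may change the value of $f$, either at the base input or at the ends of the blocks.
We control this in two ways.
\begin{itemize}
\item For the first bound, we leave out the positions that the move shares with many independent copies of itself.
The trimmed copies are disjoint, so ordinary block sensitivity bounds the probability of a change.
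This use of symmetry is in the spirit of Feige's rounding procedure for subadditive valuations \cite{Fei09}.
\item For the second bound, we sample the blocks one at a time.
If the process gets stuck, it produces a fractional solution of comparable value with much smaller blocks, and this cannot happen twice.
\end{itemize}

\section{Preliminaries}

Throughout, $f:G^n\to H$ is total and not constant.
For $x,y\in G^n$, let $\Delta(x,y)=\{j\mid x_j\ne y_j\}$.

\paragraph{Block sensitivity.}
A \emph{sensitive block} of $x$ is a set of the form $\Delta(x,y)$ with $f(y)\ne f(x)$.
The largest number of pairwise disjoint sensitive blocks of $x$ is denoted by $\bs(f,x)$.
The value $\fbs(f,x)$ is the largest total weight that can be placed on the sensitive blocks of $x$, using non-negative weights, so that the blocks containing any given position weigh at most $1$ together.
The measures $\bs(f)$ and $\fbs(f)$ are the maxima over $x$.

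\paragraph{Certificates.}
The value $\C(f,x)$ is the least size of a set of positions that meets every sensitive block of $x$.
By linear programming duality \cite{Tal13,GSS16}, each $x$ has a \emph{fractional certificate} $v_x:[n]\to\mathbb R_{\ge0}$ with
\begin{equation}\label{eq:fc}
\sum_{j}v_x(j)=\fbs(f,x)
\qquad\text{and}\qquad
\sum_{j\in\Delta(x,y)}v_x(j)\ge1\quad\text{whenever } f(y)\ne f(x).
\end{equation}
We have $\bs(f,x)\le\fbs(f,x)\le\C(f,x)$.

\paragraph{One-sided measures.}
When $H=\{0,1\}$, a superscript restricts the maximum to the inputs with that value.
For example, $\bs^0(f)=\max_{x\in f^{-1}(0)}\bs(f,x)$.

\paragraph{Patterns.}
A \emph{pattern} $P$ assigns a letter of $G$ to each position in a set $\supp P\subseteq[n]$.
A \emph{subpattern} of $P$ is its restriction to a subset of $\supp P$.
We write $x[P]$ for the input $x$ overwritten by $P$.
A pattern $P$ is \emph{dangerous} for $x$ if $f(x[P'])\ne f(x)$ for some subpattern $P'$ of $P$.

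\paragraph{Packings.}
Let $H=\{0,1\}$ and $f(x)=0$.
A \emph{packing of weight $F$ at $x$} is a probability distribution $\mu$ on $f^{-1}(1)$ such that
\[
p_j:=\Pr_{y\sim\mu}[y_j\ne x_j]\le\frac1F\qquad\text{for all } j\in[n].
\]
Its \emph{size} is $k=\sum_jp_j=\E_{y\sim\mu}|\Delta(x,y)|$.
Every packing satisfies
\begin{equation}\label{eq:size}
1\le k\le n/F.
\end{equation}

\begin{proposition}\label{prop:packing}
Let $f:G^n\to\{0,1\}$ and $f(x)=0$.
There is a packing at $x$ of weight $\fbs(f,x)$ and size at most $\bs^1(f)$.
\end{proposition}

\begin{proof}
Take optimal weights on the sensitive blocks of $x$.
For each block $B$, choose $y_B\in f^{-1}(1)$ such that $\Delta(x,y_B)\subseteq B$ and $\Delta(x,y_B)$ is minimal under inclusion.
Draw $B$ with probability proportional to its weight, and output $y_B$.
This is a packing of weight $\fbs(f,x)$.

By minimality, resetting any one position of $\Delta(x,y_B)$ to its letter in $x$ turns $y_B$ into an input with value $0$.
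Hence $|\Delta(x,y_B)|\le\bs(f,y_B)\le\bs^1(f)$.
\end{proof}

\section{Removing the Overlaps}\label{sec:overlap}

In this section $f:G^n\to\{0,1\}$, and $x$ is a fixed input with $f(x)=0$.

Let $Y=(y^1,\dots,y^m)$ be a sequence of inputs, and put $B_i=\Delta(x,y^i)$.
The \emph{overlap pattern} $\ov(Y)$ is supported on the positions that lie in at least two of the blocks $B_1,\dots,B_m$.
To such a position $j$ it assigns the letter $y^i_j$, where $i$ is the least index with $j\in B_i$.
We write $Y_{-i}$ for the sequence $Y$ with its $i$-th entry deleted.

Given a subpattern $P$ of $\ov(Y)$, define $z=x[P]$.
For each $i$, let $z^i$ agree with $y^i$ on $B_i$ and with $z$ everywhere else.
Let $P_{-i}$ be the restriction of $P$ to the positions outside $B_i$.
Outside $B_i$, the input $y^i$ agrees with $x$, and deleting $y^i$ does not affect the overlap pattern.
Therefore
\begin{equation}\label{eq:petal}
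z^i=y^i[P_{-i}],\qquad\text{and $P_{-i}$ is a subpattern of $\ov(Y_{-i})$.}
\end{equation}

We say that the index $i$ \emph{succeeds} for $(Y,P)$ if the following three conditions hold.
\begin{itemize}
\item[(a)] $f(z)=0$.
\item[(b)] $f(z^i)=1$.
\item[(c)] Each position of $B_i$ that lies in another block lies in exactly one other block, and belongs to $\supp P$.
\end{itemize}

\begin{lemma}\label{lem:succeed}
Let $m=2\bs^0(f)+1$.
For every probability distribution on pairs $(Y,P)$ as above, some index succeeds with probability less than $1/2$.
\end{lemma}

\begin{proof}
Fix $(Y,P)$.
For each successful $i$, the set $\Delta(z,z^i)$ is a sensitive block of $z$ and is contained in $B_i$.

We claim that these blocks are pairwise disjoint.
Suppose that $i<l$ both succeed and that $j\in B_i\cap B_l$.
By (c), no third block contains $j$, and $j\in\supp P$.
Hence $z_j=y^i_j=z^i_j$, so $j\notin\Delta(z,z^i)$.
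This proves the claim.

By (a), at most $\bs^0(f)$ indices succeed for any $(Y,P)$.
Since $\bs^0(f)<m/2$, the lemma follows by taking expectations.
\end{proof}

The next lemma lets us control a random change of the input using only $\bs$.
It places no restriction on how the positions within one pattern are correlated.

\begin{lemma}\label{lem:private}
Let $Q^1,\dots,Q^N$ be independent and identically distributed random patterns.
Let $\widehat Q^1$ be the restriction of $Q^1$ to the positions outside $\supp Q^2\cup\dots\cup\supp Q^N$.
Then for every fixed input $y$,
\[
\Pr\big[\widehat Q^1\text{ is dangerous for }y\big]\le\frac{\bs(f,y)}{N}.
\]
\end{lemma}

\begin{proof}
Define $\widehat Q^c$ for every $c\in[N]$ in the same way, by removing from $Q^c$ the supports of all the other patterns.
The patterns $\widehat Q^1,\dots,\widehat Q^N$ have pairwise disjoint supports.
The support of a dangerous pattern contains a sensitive block of $y$, so at most $\bs(f,y)$ of them are dangerous.
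By symmetry, they all have the same probability of being dangerous.
\end{proof}

\section{Upper Bounds for Total Functions}

\subsection{Upper Bound in Terms of the Number of Variables}

We first show that a packing of large weight must consist of large blocks.
Such a packing needs many variables, by \eqref{eq:size}.

\begin{lemma}\label{lem:cube}
Let $f:G^n\to\{0,1\}$, $a=\bs^0(f)$ and $b=\bs(f)$.
If there is a packing of weight $F$ and size $k\le b$ at some $x\in f^{-1}(0)$, then
\[
F\le7a\,(bk)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the packing, and assume that $F>7a(bk)^{1/3}$.
Put $m=2a+1$ and $N=8b$.
Draw $N$ sequences $Y^1,\dots,Y^N$ of $m$ inputs each, with all $Nm$ entries independent and distributed according to $\mu$.

Let $Y=Y^1=(y^1,\dots,y^m)$.
Let $P$ be the restriction of $\ov(Y^1)$ to the positions outside the supports of $\ov(Y^2),\dots,\ov(Y^N)$.
We fix $i\in[m]$ and bound the probability that each of the conditions (a), (b), (c) fails.

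\begin{itemize}
\item \emph{Condition (a).}
Apply Lemma~\ref{lem:private} to the input $x$ and the patterns $\ov(Y^1),\dots,\ov(Y^N)$.
The pattern $P$ is dangerous for $x$ with probability at most $a/N\le1/8$.
When it is not dangerous, $f(z)=f(x)=0$.

\item \emph{Condition (b).}
Let $Q^c=\ov(Y^c_{-i})$ for $c\in[N]$.
These patterns are independent, identically distributed, and independent of $y^i$.
Condition on $y^i$ and apply Lemma~\ref{lem:private}.
It shows that $\widehat Q^1$ is dangerous for $y^i$ with probability at most $b/N=1/8$.

By \eqref{eq:petal}, $P_{-i}$ is a subpattern of $Q^1$.
For each $c\ge2$, its support avoids $\supp\ov(Y^c)$, which contains $\supp Q^c$.
Thus $P_{-i}$ is a subpattern of $\widehat Q^1$.
When $\widehat Q^1$ is not dangerous for $y^i$, we get $f(z^i)=f(y^i[P_{-i}])=1$.

\item \emph{Condition (c).}
If (c) fails, then some $j\in B_i$ satisfies one of the following.
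Either $j$ lies in two other blocks of $Y^1$, or it lies in one other block of $Y^1$ and in two blocks of $Y^c$ for some $c\ge2$.
By independence and the union bound, the probability of this is at most
\[
\sum_{j}p_j\left[\binom{m-1}2p_j^2+(m-1)p_j\cdot(N-1)\binom m2p_j^2\right]
\le\frac{2a^2k}{F^2}+\frac{48a^3bk}{F^3}.
\]
Here we used $p_j\le1/F$, $\sum_jp_j=k$, $m-1=2a$ and $m\le3a$.
Since $1\le k\le b$, we have $k\le(bk)^{2/3}$.
The assumption on $F$ then makes the right-hand side smaller than $2/49+48/343<1/4$.
\end{itemize}

Every index therefore succeeds with probability greater than $1-\frac18-\frac18-\frac14=\frac12$.
This contradicts Lemma~\ref{lem:succeed}.
\end{proof}

\begin{theorem}\label{thm:n}
For every total function $f:G^n\to\{0,1\}$,
\[
\fbs^0(f)\le5\left(n\cdot\bs(f)\cdot\bs^0(f)^3\right)^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $F=\fbs^0(f)$, $a=\bs^0(f)$ and $b=\bs(f)$.
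Proposition~\ref{prop:packing} gives a packing of weight $F$ and size $k\le b$.
By Lemma~\ref{lem:cube} and \eqref{eq:size},
\[
F^3\le343\,a^3bk\le343\,a^3b\cdot\frac nF.
\]
Hence $F^4\le343\,nba^3$, and $343<5^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Choose $x$ with $\fbs(f,x)=\fbs(f)$.
Define $g(y)=0$ if $f(y)=f(x)$, and $g(y)=1$ otherwise.
The functions $f$ and $g$ have the same sensitive blocks at $x$.
At any input, a sensitive block for $g$ is also sensitive for $f$, so $\bs(g)\le\bs(f)$.
By Theorem~\ref{thm:n},
\[
\fbs(f)\le\fbs^0(g)\le5\,n^{1/4}\bs(g)\le5\,n^{1/4}\bs(f).\qedhere
\]
\end{proof}

\subsection{Upper Bound in Terms of One-Sided Certificates}

When the positive inputs have small fractional certificates, condition (b) holds with high probability even for $P=\ov(Y)$.
The obstacle is now condition (a), because the base input may have a very large fractional certificate.
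We show that a failure to enforce (a) leads to a packing with smaller blocks.

\begin{lemma}\label{lem:shrink}
Let $f:G^n\to\{0,1\}$, $a=\bs^0(f)$ and $\varphi=\fbs^1(f)$.
Suppose that some input in $f^{-1}(0)$ has a packing of weight $F\ge12a\sqrt\varphi$ and size $k\le\varphi$.
Then some input in $f^{-1}(0)$ has a packing of weight $F/2$ and size at most $48ak/F$.
\end{lemma}

\begin{proof}
Let $\mu$ be the given packing at $x$, and put $m=2a+1$.
For a sequence $Y$ of inputs, write $z(Y)=x[\ov(Y)]$.
For the empty sequence, $z(Y)=x$.
Call $Y$ \emph{stuck} if $f(z(Y))=0$ and
\[
\Pr_{y\sim\mu}\big[f(z(Y,y))=1\big]\ge\frac12,
\]
where $(Y,y)$ denotes $Y$ with $y$ appended.

We generate $y^1,\dots,y^m$ one at a time.
Let $Y'$ be the sequence generated so far.
If no prefix of $Y'$ (including $Y'$ itself) is stuck, we draw the next input $y$ from $\mu$ conditioned on $f(z(Y',y))=0$.
By induction $f(z(Y'))=0$ in this case, so the event we condition on has probability greater than $1/2$.
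If some prefix is stuck, we draw $y$ from $\mu$ without conditioning.

In both cases, given the past, the next input equals $u$ with probability at most $2\mu(u)$.
Conditioning on the indices in order, we get for any three distinct indices $i,l,l'$ that
\begin{equation}\label{eq:density}
\Pr\big[y^i=u,\ y^l=u',\ y^{l'}=u''\big]\le8\,\mu(u)\mu(u')\mu(u'').
\end{equation}
Let $Y=(y^1,\dots,y^m)$, and let $\mathcal E$ be the event that some prefix of length less than $m$ is stuck.

\medskip\noindent
\emph{The event $\mathcal E$ has probability at least $1/4$.}
Take $P=\ov(Y)$.
Condition (a) holds whenever $\mathcal E$ does not occur.
Fix $i$, let $v_{y^i}$ be the fractional certificate from \eqref{eq:fc}, and define
\[
W_i=\sum_{\substack{l<l'\\ l,l'\ne i}}\ \sum_{j\in B_l\cap B_{l'}}\Big(v_{y^i}(j)+\mathbf 1[j\in B_i]\Big).
\]
By \eqref{eq:petal}, $z^i$ differs from $y^i$ only in positions that lie in two blocks other than $B_i$.
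So if (b) fails, then $W_i\ge1$ by \eqref{eq:fc}.
If (c) fails, then some position of $B_i$ lies in two other blocks, and again $W_i\ge1$.

By \eqref{eq:density}, we may compare with three independent samples from $\mu$:
\[
\E W_i\le8\binom{m-1}2\frac{\varphi+k}{F^2}\le\frac{32a^2\varphi}{F^2}<\frac14.
\]
If $\Pr[\mathcal E]<1/4$, then every index succeeds with probability greater than $1/2$, contradicting Lemma~\ref{lem:succeed}.

\medskip\noindent
\emph{A stuck prefix gives the new packing.}
Let $U=B_1\cup\dots\cup B_m$ and $\Lambda=\sum_{j\in U}p_j$.
Each position $j$ belongs to $U$ with probability at most $2mp_j$.
Hence
\[
\E\Lambda\le2m\sum_jp_j^2\le\frac{6ak}F.
\]
Since $\Pr[\mathcal E]\ge1/4$, some outcome in $\mathcal E$ has $\Lambda\le24ak/F$.
Fix such an outcome and a stuck prefix $Y'$ of it.

Let $\mu'$ be the distribution of $z(Y',y)$, where $y$ is drawn from $\mu$ conditioned on $f(z(Y',y))=1$.
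Appending $y$ does not change the letters already assigned by the overlap pattern.
It only adds positions that lie both in $\Delta(x,y)$ and in an earlier block.
Consequently
\[
\Delta\big(z(Y'),z(Y',y)\big)\subseteq\Delta(x,y)\cap U.
\]
The event we condition on has probability at least $1/2$.
So a sample from $\mu'$ differs from $z(Y')$ at $j$ with probability at most $2p_j$ if $j\in U$, and never if $j\notin U$.
Thus $\mu'$ is a packing at $z(Y')$ of weight $F/2$ and size at most $2\Lambda\le48ak/F$.
\end{proof}

\begin{theorem}\label{thm:w}
For every total function $f:G^n\to\{0,1\}$,
\[
\fbs^0(f)\le68\,\bs^0(f)\sqrt{\fbs^1(f)}.
\]
\end{theorem}

\begin{proof}
Let $F=\fbs^0(f)$, $a=\bs^0(f)$ and $\varphi=\fbs^1(f)\ge1$, and assume that $F>68a\sqrt\varphi$.
By Proposition~\ref{prop:packing}, there is a packing of weight $F$ and size at most $\varphi$.
Lemma~\ref{lem:shrink} gives a packing of weight $F/2$ and size at most $48a\varphi/F\le\varphi$.
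As $F/2\ge12a\sqrt\varphi$, the lemma applies a second time.
It gives a packing of size at most
\[
\frac{48a}{F/2}\cdot\frac{48a\varphi}F=\frac{4608\,a^2\varphi}{F^2}<\frac{4608}{68^2}<1.
\]
This contradicts \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
After negating $f$ if necessary, assume that $\fbs^1(f)\le\fbs^0(f)$.
Then $\fbs(f)=\fbs^0(f)$ and $\fbs^1(f)\le\min\{\C^0(f),\C^1(f)\}$.
The claim follows from Theorem~\ref{thm:w}.
\end{proof}

\section{Tightness}

\subsection{A Matching Construction}

We recall the function of \cite[Section 5.2]{GSS16}, with both of its parameters left free.
For $t\ge4$, the input of $\Star_t$ is a graph on $t$ vertices, given by $\binom t2$ bits.
Its value is $1$ if the edges of the graph are exactly the $t-1$ pairs that contain some one vertex.
Let $f_{a,t}=\OR_a\circ\Star_t$, a function of $a\binom t2$ variables.

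\begin{proposition}[\cite{GSS16}]\label{prop:star}
We have $a\le\bs^0(f_{a,t})\le3a$, $\ \C^1(f_{a,t})\le\binom t2$ and $\fbs^0(f_{a,t})\ge at/2$.
\end{proposition}

\begin{proof}
Suppose that a negative input of $\Star_t$ has four disjoint sensitive blocks.
They lead to stars with four different centres $u_1,u_2,u_3,u_4$.
The edge $\{u_1,u_2\}$ is present in the first two stars and absent from the last two.
Whatever its value in the negative input, two of the four blocks contain it, a contradiction.
So $\bs^0(\Star_t)\le3$.

At a negative input of $f_{a,t}$, each sensitive block contains a sensitive block of one copy of $\Star_t$.
Hence $\bs^0(f_{a,t})\le3a$.
A positive input is certified by one positive copy.

At the all-zero input, each of the $at$ stars is a sensitive block, and each variable lies in two of them.
Weight $1/2$ on every star is therefore feasible.
Taking one star from each copy gives $a$ disjoint blocks.
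\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, converse]
Let $t$ be the largest integer with $\binom t2\le\min\{w,\sqrt n\}$.
If $t<4$, then this minimum is less than $6$, and $f(x)=x_1$ suffices.

Otherwise, let $a=\big\lfloor n/\binom t2\big\rfloor\ge\binom t2$, and pad $f_{a,t}$ with unused variables.
Then $\C^1(f_{a,t})\le w$ and $\bs(f_{a,t})\le3a$.
The gap is at least $t/6=\Omega(\min\{n^{1/4},\sqrt w\})$.
\end{proof}

\subsection{Consequences}

Substituting into the two parts of Theorem~\ref{thm:main} gives the first consequence.

\begin{corollary}\label{cor:three-halves}
Consider a family of total Boolean functions with $n=O(\bs(f)^2)$, or with $\min\{\C^0(f),\C^1(f)\}=O(\bs(f))$.
Then $\fbs(f)=O(\bs(f)^{3/2})$.
The functions $f_{a,t}$ with $a=\binom t2$ satisfy both hypotheses and attain this bound.
\end{corollary}

Next we find the range in which total functions are as extreme as partial ones.

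\begin{corollary}
For every integer $b$ with $\sqrt n\le b\le n$, there is a total Boolean function of $n$ variables with $\bs(f)=\Theta(b)$ and $\fbs(f)=\Omega(\sqrt{n\cdot\bs(f)})$.
Every family of total functions with $\bs(f)=o(\sqrt n)$ has $\fbs(f)=o(\sqrt{n\cdot\bs(f)})$.
\end{corollary}

\begin{proof}
Let $t$ be the largest integer with $\binom t2\le n/b$.
Take $f_{b,t}$ if $t\ge4$ and $\OR_b$ otherwise, padded to $n$ variables.
Since $n/b\le b$, the first claim follows from Proposition~\ref{prop:star}.
For the second claim, Theorem~\ref{thm:main} gives
\[
\frac{\fbs(f)}{\sqrt{n\cdot\bs(f)}}\le5\left(\frac{\bs(f)}{\sqrt n}\right)^{1/2}.\qedhere
\]
\end{proof}

Block sensitivity is known not to be submultiplicative under composition \cite{Tal13,GSS16}.
We can now say by how much this can fail.

\begin{corollary}
For all non-constant total Boolean functions $f$ and $g$, where $f$ has $n$ variables,
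\[
\bs(f\circ g)\le5\,n^{1/4}\bs(f)\bs(g).
\]
The factor $n^{1/4}$ is optimal up to a constant, already for $g=\OR_2$.
\end{corollary}

\begin{proof}
We use the standard inequality $\bs(f\circ g)\le\fbs(f)\bs(g)$.
To verify it, take disjoint sensitive blocks of $f\circ g$ at some input.
Each of them changes the outputs of a set of copies of $g$, and that set is a sensitive block for $f$.
A given copy belongs to at most $\bs(g)$ of these sets.
So giving each set the weight $1/\bs(g)$ is feasible.
The upper bound now follows from Theorem~\ref{thm:main}.

For optimality, take $f=f_{a,t}$ with $a=\binom t2$, so that $n=a^2$ and $\bs(f)\bs(\OR_2)\le6a$.
In $f\circ\OR_2$ every edge is represented by two bits.
Give one of them to each of the two stars that contain the edge.
This yields $at$ disjoint sensitive blocks of the all-zero input, and $t=\Omega(n^{1/4})$.
\end{proof}

\section{Limitation for Total Search Problems}\label{sec:search}

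For partial functions, small certificates do not limit the adversary methods: \cite{AKP17} give an example with certificate complexity $1$ and adversary bound $\Omega(n)$.
We show that they do impose a limit for total search problems.

Let $\Phi$ be an unsatisfiable CNF on $n$ variables, and let $V(x)$ be the set of clauses falsified by $x\in\{0,1\}^n$.
The associated search problem is to output a member of $V(x)$.
Its minimax adversary bound $\MM(\Phi)$ is the least value of $\max_x\sum_jv_x(j)$ over non-negative weights such that
\begin{equation}\label{eq:cmm}
\sum_{j\in\Delta(x,y)}\min\{v_x(j),v_y(j)\}\ge1\qquad\text{whenever }V(x)\cap V(y)=\varnothing.
\end{equation}
Anshu, Ben-David and Kundu \cite{ABK21} showed that the classical adversary bound of a search problem is at least a constant times its critical block sensitivity.
G\"o\"os and Pitassi \cite{GP18} gave Tseitin formulas of constant width with critical block sensitivity $\Omega(n/\log n)$.
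The next theorem shows that no choice of formula removes the logarithmic factor.
It allows a variable to occur in any number of clauses.

\begin{theorem}
If every clause of $\Phi$ has at most $w$ variables, where $w\ge2$, then
\[
\MM(\Phi)=O\left(\frac{n\log w}{\log n}\right).
\]
\end{theorem}

\begin{proof}
If $\log_wn<4$, use weight $1$ everywhere.
Otherwise let $\ell=\lfloor\frac12\log_wn\rfloor-1$, so that $\ell\ge1$ and $\ell=\Omega(\log n/\log w)$.
Fix an order on the clauses.
For each $x$, we \emph{mark} variables using two search trees, each with nodes at depths $0,\dots,\ell$.
\begin{itemize}
\item The nodes of the first tree are inputs, and the root is $x$.
At a node $u$, we mark the variables of the first clause falsified by $u$.
The children of $u$ are obtained by flipping one of these variables.
\item The nodes of the second tree are sets of variables, and the root is $\varnothing$.
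At a node $K$, we mark the variables of the first clause in $V(x)$ that has no variable in $K$, if there is one.
The children of $K$ are obtained by adding one of these variables.
\end{itemize}
At most $4w^{\ell+1}\le4\sqrt n$ variables are marked.
Set $v_x(j)=1$ if $j$ is marked for $x$, and $v_x(j)=1/\ell$ otherwise.
The total weight is at most $n/\ell+4\sqrt n$.

It remains to check \eqref{eq:cmm}.
Suppose that $V(x)\cap V(y)=\varnothing$, and let $D=\Delta(x,y)$.
If $|D|\ge\ell$, the constraint holds because all weights are at least $1/\ell$.
So assume that $|D|<\ell$.

Descend the first tree of $x$, each time flipping a variable on which the current node differs from $y$.
Within $|D|$ steps we reach a node that agrees with $y$ on all variables of its first falsified clause $A$.
Then $A\in V(y)$, and all variables of $A$ are marked for $x$.

Every clause in $V(y)$ is satisfied by $x$, so it has a variable in $D$.
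We can therefore descend the second tree of $y$ using only variables of $D$.
Within $|D|$ steps we reach a set $K\subseteq D$ that meets every clause in $V(y)$.
All variables in $K$ are marked for $y$.

In particular, $K$ contains a variable of $A$.
This variable lies in $D$ and has weight $1$ for both $x$ and $y$.
\end{proof}

\section{Open Ends}

\paragraph{The exponent without restrictions.}
Is $\fbs(f)=O(\bs(f)^{3/2})$ for all total functions?
By Theorems~\ref{thm:n} and~\ref{thm:w}, a family with $\fbs(f)\ge\bs(f)^{3/2+\varepsilon}$ needs $\Omega(\bs(f)^{2+4\varepsilon})$ variables.
It also needs both $\fbs^0(f)$ and $\fbs^1(f)$ to be $\Omega(\bs(f)^{1+2\varepsilon})$.
A positive answer would follow if $\fbs^1(f)$ could be replaced by $\bs^1(f)$ in Theorem~\ref{thm:w}.

\paragraph{Adversary bounds and algorithms.}
We have compared the adversary methods with a weaker lower bound.
The comparison with query complexity itself is still open.
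Kothari \cite{Kot26} recently improved the cubic relation between deterministic and randomized query complexity.
Can the cubic upper bound on randomized query complexity in terms of $\fbs(f)$ be improved as well?

\end{document}
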